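\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Hyperplanes, faces of the hypercube, and a linear lower bound for parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
It is conjectured that $\Omega(n)$ hyperplanes are needed to slice all edges of $\{0,1\}^n$. This would imply that a depth-two threshold circuit for parity needs $\Omega(n)$ gates, where the best published bound is $\Omega(n/\log n)$. We prove the optimal bound $\Omega(n)$ for such circuits under a regularity condition on the sorted weights of each bottom gate. The condition holds for every power law, and it leaves all thresholds and all weights of the output gate unrestricted. The same bound holds for networks with one hidden layer of ReLU units. Both results follow from a geometric theorem: given $cn$ regular hyperplanes, there is a face of bounded dimension on which each of them leaves some direction unsliced. The proof multiplies together vector-valued polynomials, a bounded number for each hyperplane on average. We do not settle the case of completely arbitrary weights.
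\end{abstract}

\section{Introduction}

A standard way of studying hyperplanes on the hypercube is to multiply their equations and bound the degree of the product. Alon and F\"uredi \cite{AF} showed in this way that $n$ hyperplanes are needed to cover all vertices but one, and Sauermann and Wigderson \cite{SW} determined exactly what the method gives for covers with multiplicities. They pointed out that going further requires a use of the individual linear factors.

The same difficulty arises in the \emph{slicing problem}. A hyperplane \emph{slices} an edge of $\{0,1\}^n$ if it strictly separates its endpoints, and it is conjectured that $\Omega(n)$ hyperplanes are needed to slice all edges (see \cite{Saks,SX2}). Using the Alon--F\"uredi theorem, Sauermann and Xu confirmed this for bounded integer coefficients.

\begin{theorem}[see \cite{SX1}]\label{thm-SX}
If $k$ hyperplanes with normal vectors in $\{-W,\dots,W\}^n$ slice all edges of the $n$-dimensional hypercube, then $k\geq n/(4W)$.
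\end{theorem}

One of the main motivations for the conjecture comes from circuit complexity. A \emph{depth-two threshold circuit} with $k$ bottom gates outputs the sign of a function
\begin{equation}\label{eq-circuit}
f(x)=w_0+\sum_{j=1}^k w_j\cdot \mathbf{1}[\ell_j(x)\geq 0],
\end{equation}
where $w_0,\dots,w_k\in\RR$ and $\ell_1,\dots,\ell_k$ are affine functions on $\RR^n$. We say that a function $f$ \emph{computes parity} if $(-1)^{x_1+\dots+x_n}f(x)>0$ for all $x\in\{0,1\}^n$. This is possible with $k=n$, by taking $\ell_j=x_1+\dots+x_n-j$.

\begin{problem}\label{problem-main}
Does every depth-two threshold circuit computing parity have $\Omega(n)$ gates?
\end{problem}

Paturi and Saks \cite{PS} used rational approximation to prove a lower bound of $\Omega(n/\log^2 n)$ for circuits of majority gates (see also \cite{SRK}). For unrestricted weights, the published bounds come from the slicing problem, since some bottom gate must change its value along each edge. O'Neil's bound $\Omega(\sqrt n)$ \cite{ONeil} for that problem was improved by Yehuda and Yehudayoff \cite{YY}, Klein \cite{Klein}, Sauermann and Xu \cite{SX2} and Xie \cite{Xie}, and most recently to $\Omega(n/\log n)$ by Wang and Zhang \cite{WZ}. Theorem \ref{thm-SX} answers Problem \ref{problem-main} when the bottom weights are bounded integers.

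In this paper, we answer Problem \ref{problem-main} for a much larger class of real weights. The \emph{scale} of a real number $a\neq 0$ is the smallest integer power of $2$ that is at least $|a|$. Given an affine function $\ell=a_0+a_1x_1+\dots+a_nx_n$, let $a_1^*\geq\dots\geq a_n^*$ be the numbers $|a_1|,\dots,|a_n|$ in sorted order. For an integer $A\geq 1$, we call $\ell$ \emph{$A$-regular} if
\[
\text{for all } 1\leq r\leq \lceil n/A\rceil, \text{ the non-zero terms among } a_r^*,\dots,a^*_{\lceil n/A\rceil} \text{ have at most } (n/r)^A \text{ scales.}
\]
The condition becomes weaker as $A$ grows. It does not involve $a_0$, or the signs or the order of the coefficients, or the coefficients after position $\lceil n/A\rceil$, and it is automatic for $r\leq n^{1-1/A}$. It holds with $A$ independent of $n$ in each of the following cases, where $B$ and $\alpha$ are fixed.
\begin{itemize}
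\item[(a)] The coefficients have at most $B$ scales, however far apart these are.
\item[(b)] Up to signs and order, the coefficients are $1^\alpha,2^\alpha,\dots,n^\alpha$, for any $\alpha\in\RR$.
\item[(c)] We have $a_r^*\leq 2^{(n/r)^B}\cdot a^*_{\lceil n/B\rceil}$ for all $r$.
\end{itemize}

\begin{theorem}\label{thm-1}
There is an absolute constant $c>0$ such that the following holds. If the function in (\ref{eq-circuit}) computes parity and $\ell_1,\dots,\ell_k$ are $A$-regular, then $k\geq cn/A^2$.
\end{theorem}

For fixed $A$ this is optimal up to the constant factor. There is no assumption on $w_0,\dots,w_k$, and different gates may have unrelated weights.

Theorem \ref{thm-1} is a consequence of a statement about faces. Let $F$ be a face of $\{0,1\}^n$, and let $i$ be one of its directions. We say that $i$ is \emph{free} for $\ell$ on $F$ if either $\ell$ does not depend on $x_i$, or $\ell$ has no zero on any closed edge of $F$ in direction $i$.

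\begin{theorem}\label{thm-2}
Let $k,q\geq 1$ and $A\geq\max(q,128)$ be integers, and let $n\geq 2^{28}8^qA^2k$. For any $A$-regular affine functions $\ell_1,\dots,\ell_k$ on $\RR^n$, there is a face of $\{0,1\}^n$ of dimension $4A+2q$ on which each $\ell_j$ has at least $q$ free directions.
\end{theorem}

The slicing conjecture asks, in essence, for the same conclusion with $q=1$ and a face of dimension one. In Theorem \ref{thm-2} the free directions may depend on $j$, which is still enough for parity. Taking $q>1$ lets us treat other kinds of gates.

\begin{corollary}\label{coro-networks}
For every $q\geq 1$ there is $c_q>0$ such that the following holds. Let $\ell_1,\dots,\ell_k$ be $A$-regular, and let each of $\varphi_1,\dots,\varphi_k:\RR\to\RR$ agree with a polynomial of degree less than $q$ on $(-\infty,0)$, and with another such polynomial on $(0,\infty)$. If $w_0+\sum_j\varphi_j(\ell_j(x))$ computes parity, then $k\geq c_qn/A^2$.
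\end{corollary}

The case $q=1$ contains Theorem \ref{thm-1}. The case $q=2$ covers ReLU units, where $\varphi_j(t)=w_j\max(t,0)$.

These results fall short of a full solution. Problem \ref{problem-main} is not settled here for arbitrary bottom weights, and we do not prove the slicing conjecture even for regular hyperplanes. Section \ref{sect-concluding} explains where the argument stops.

The proof has two steps. First, we replace each linear factor by a vector-valued polynomial whose direction turns sharply near the hyperplane. Changes in two scalar factors can cancel in their product, but turns cannot cancel in a tensor product. Since a polynomial of low degree turns along few edges, this controls each hyperplane at one scale (Proposition \ref{propo-key}). Treating all scales would be too expensive, as there are about $\log n$ of them already in case (b). So in the second step we fix most directions of the face in advance, at random. Only the scales below the smallest coefficients in these directions still matter, and on average boundedly many of them need treatment.

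Some ingredients are classical. Alternating sums over faces go back to Minsky and Papert \cite{MP}, and weighting the cube by the square of a low-degree polynomial appears in the work of Aspnes, Beigel, Furst and Rudich \cite{ABFR}. Lemma \ref{lemma-influence} is the standard bound on total influence by degree (see \cite{NS}). Spending one factor on each scale is in the spirit of Newman's rational approximation \cite{Newman}, on which \cite{PS} is based.

\textit{Notation.} We write $[n]=\{1,\dots,n\}$. For a vertex $y$ of a hypercube, $y^i$ is the vertex obtained by changing its $i$-th coordinate. Norms and inner products are the standard Hermitian ones, and $\ii=\sqrt{-1}$.

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}}

This section derives all of our results from Proposition \ref{propo-key} below, which is proved in Section \ref{sect-proposition}.

A \emph{test} on $\{0,1\}^N$ is a triple $(\lambda,\sigma,M)$, where $\lambda$ is an affine function on $\RR^N$, $\sigma>0$ is a real number, and $M\geq 1$ is an integer. We call $M$ the \emph{cost} of the test. An edge $\{y,y^i\}$ \emph{fails} the test if
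\[
\min\big(|\lambda(y)|,|\lambda(y^i)|\big)\leq\sigma\qquad\text{and}\qquad|\lambda(y)-\lambda(y^i)|\geq\sigma/M.
\]
The second condition just says that the $i$-th coefficient of $\lambda$ has absolute value at least $\sigma/M$. Given a collection of tests, an edge is \emph{failing} if it fails at least one of them.

\begin{proposition}\label{propo-key}
Let $q,D\geq 1$ and $N\geq q\cdot 8^{q+2}D$, and consider a collection of tests on $\{0,1\}^N$ of total cost at most $D/7$. Then there is a $q$-dimensional face $F_0$ of $\{0,1\}^N$ such that
\begin{itemize}
\item[(i)] no edge of $F_0$ is failing, and
\item[(ii)] every vertex of $F_0$ lies on at most $8^{q+2}D$ failing edges of $\{0,1\}^N$.
\end{itemize}
\end{proposition}

Now let $k,q,A,n$ and $\ell_1,\dots,\ell_k$ be as in Theorem \ref{thm-2}, and let $a_{j,i}$ be the coefficient of $x_i$ in $\ell_j$. Put
\[
p=4A+q,\qquad m=\lceil n/A\rceil,\qquad \rho=m/n,
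\]
so that $p\leq 5A$ and $\rho\leq 2/A\leq 1/64$. For each $j$, list the indices $i\in[n]$ in non-increasing order of $|a_{j,i}|$, breaking ties arbitrarily. The position of $i$ in this list is its \emph{$j$-rank}, so large ranks correspond to small coefficients. Let $s_j$ be the absolute value of the coefficient of $\ell_j$ with $j$-rank $m$.

Consider a set $I\su[n]$ of size $p$. We write vertices as $x=(z,y)$ with $z\in\{0,1\}^I$ and $y\in\{0,1\}^{[n]\sm I}$. Let $I_j$ be the set of elements of $I$ with $j$-rank at most $m$, and let $r_j$ be the $q$-th largest $j$-rank of an element of $I$. To each $j$ we associate two kinds of tests on $\{0,1\}^{[n]\sm I}$.
\begin{itemize}
\item[(A)] If $s_j>0$, we take the test $\big(\ell_j(z,\cdot),\,(p+1)s_j,\,p+1\big)$ for every $z\in\{0,1\}^I$ that is zero outside $I_j$.
\item[(B)] If $r_j\leq m$, we take the test $\big(\ell_j(z,\cdot),\,\sigma,\,2\big)$ for every $z\in\{0,1\}^I$ and every $\sigma$ that is the scale of a non-zero coefficient of $\ell_j$ with $j$-rank in $\{r_j,\dots,m\}$.
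\end{itemize}

The following claim is the only place where regularity is used.

\begin{claim}\label{claim-cost}
For some choice of $I$, these tests have total cost at most $2^{18}Ak$.
\end{claim}

\begin{proof}
Let $I$ consist of a uniformly random sequence of $p$ distinct elements of $[n]$, and fix $j$. For any real $r>0$, the probability that $t$ specified terms of the sequence all have $j$-rank at most $r$ is at most $(r/n)^t$.

The number of tests of kind (A) is at most the number of subsets of $I_j$. Its expectation is therefore at most
\[
\sum_{t=0}^p\binom pt\rho^t=(1+\rho)^p\leq e^{10}<2^{15}.
\]

If $r_j\leq r$, then at least $p-q+1=4A+1$ elements of $I$ have $j$-rank at most $r$. Hence
\[
\PP[r_j\leq r]\leq 2^p(r/n)^{4A+1}.
\]
Since $\ell_j$ is $A$-regular, there are at most $2^p(n/r_j)^A$ tests of kind (B), and there are none if $r_j>m$. We split into the cases $2^{-t-1}m<r_j\leq 2^{-t}m$ for $t=0,1,2,\dots$. The expected number of tests of kind (B) is then at most
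\begin{align*}
\sum_{t\geq 0}2^p\left(\frac{2^{t+1}}{\rho}\right)^{A}\cdot 2^p\left(\frac{\rho}{2^t}\right)^{4A+1}
&=2^{2p+A}\sum_{t\geq0}\left(\frac{\rho}{2^t}\right)^{3A+1}\\
&\leq 2^{11A}\cdot 2\cdot 64^{-3A-1}<1.
\end{align*}
As $p+1\leq 6A$, the tests associated with $j$ have expected cost at most $6A\cdot2^{15}+2\leq 2^{18}A$. Summing over $j$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Fix $I$ as in Claim \ref{claim-cost}, and let $D=2^{21}Ak$ and $N=n-p$. The total cost of the tests is at most $D/7$. The assumption on $n$ says that $n\geq 2A\cdot 8^{q+2}D$, and we have $p\leq 5A<8^{q+2}D$. Hence
\begin{equation}\label{eq-sizes}
N\geq A\cdot 8^{q+2}D\geq q\cdot 8^{q+2}D\qquad\text{and}\qquad m-p>8^{q+2}D.
\end{equation}
Let $F_0\su\{0,1\}^{[n]\sm I}$ be a face as in Proposition \ref{propo-key}, and let $T$ be its set of $q$ directions. The face $F=\{0,1\}^I\times F_0$ has dimension $p+q=4A+2q$.

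Fix $j$, and let $i$ be one of the $q$ elements of $I\cup T$ with the largest $j$-ranks. We will show that $i$ is free for $\ell_j$ on $F$. Let $r$ be the $j$-rank of $i$. At most $q-1$ elements of $I\cup T$ have $j$-rank larger than $r$, and this has two consequences. First, $r\geq r_j$. Second, since $|T|=q$, some $i'\in T$ has $j$-rank at most $r$, and so $|a_{j,i'}|\geq|a_{j,i}|$.

Suppose that $i$ is not free. Then $a_{j,i}\neq0$, and $\ell_j$ has a zero on an edge of $F$ in direction $i$. An endpoint $(z,y)$ of this edge satisfies $y\in F_0$ and
\begin{equation}\label{eq-near}
|\ell_j(z,y)|\leq|a_{j,i}|.
\end{equation}

Assume first that $r\leq m$, and let $\sigma$ be the scale of $a_{j,i}$. Since $r_j\leq r\leq m$, the triple $(\ell_j(z,\cdot),\sigma,2)$ is a test of kind (B). We have $|\ell_j(z,y)|\leq\sigma$ by (\ref{eq-near}), and $|a_{j,i'}|\geq|a_{j,i}|>\sigma/2$. So the edge $\{y,y^{i'}\}$ of $F_0$ fails this test, contradicting (i).

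Now assume that $r>m$, so that $s_j\geq|a_{j,i}|>0$. Let $z'$ be obtained from $z$ by setting the coordinates in $I\sm I_j$ to zero. There are at most $p$ such coordinates, and their coefficients in $\ell_j$ have absolute value at most $s_j$. So (\ref{eq-near}) gives $|\ell_j(z',y)|\leq(p+1)s_j$. Consequently, for every $h\in[n]\sm I$ of $j$-rank at most $m$, the edge $\{y,y^h\}$ fails the test $(\ell_j(z',\cdot),(p+1)s_j,p+1)$ of kind (A). There are at least $m-p$ such edges, which by (\ref{eq-sizes}) contradicts (ii).
\end{proof}

It remains to pass from faces to parity.

\begin{claim}\label{claim-sum}
Let $\varphi:\RR\to\RR$ agree with a polynomial of degree less than $q$ on each of $(-\infty,0)$ and $(0,\infty)$. If $\ell$ has $q$ free directions on a face $F$, then
\[
\sum_{x\in F}(-1)^{x_1+\dots+x_n}\varphi(\ell(x))=0.
\]
\end{claim}

\begin{proof}
If $\ell$ does not depend on one of these $q$ coordinates, then the terms cancel in pairs. Otherwise, partition $F$ into $q$-dimensional faces in these directions, and let $F'$ be one of them. The function $\ell$ has no zero on any edge of $F'$, so it is positive at all vertices of $F'$ or negative at all of them. Hence $\varphi(\ell(x))$ agrees on $F'$ with a polynomial of degree less than $q$. Each monomial of this polynomial omits one of the $q$ variables of $F'$, so its alternating sum over $F'$ is zero.
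\end{proof}

\begin{proof}[Proof of Corollary \ref{coro-networks} and Theorem \ref{thm-1}]
Suppose that $f=w_0+\sum_j\varphi_j(\ell_j)$ computes parity. Then $f$ is not constant, so $k\geq1$. The functions $\ell_j$ are $A'$-regular for $A'=\max(A,q,128)\leq128qA$.

If $n\geq 2^{28}8^q(A')^2k$, then Theorem \ref{thm-2} and Claim \ref{claim-sum} give a face $F$ with
\[
\sum_{x\in F}(-1)^{x_1+\dots+x_n}f(x)=0.
\]
This is impossible, since every term is positive. Hence $k\geq c_qn/A^2$ with $c_q=2^{-42}8^{-q}q^{-2}$. Theorem \ref{thm-1} is the case where $q=1$ and $\varphi_j(t)=w_j\cdot\mathbf 1[t\geq0]$.
\end{proof}

\section{Proof of Proposition \ref{propo-key}}\label{sect-proposition}

By a \emph{polynomial map of degree at most $D$} we mean a map into some space $\CC^L$ whose coordinates are polynomials of degree at most $D$. Given a map $\Phi$ from $\{0,1\}^N$ to $\CC^L$, let us call an edge $\{y,y'\}$ \emph{rough} if
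\[
\|\Phi(y)-\Phi(y')\|\geq\tfrac12\max\big(\|\Phi(y)\|,\|\Phi(y')\|\big).
\]
We will construct a map of low degree for which every failing edge is rough. This uses two lemmas, which are proved in the subsections below. The first provides one factor for each test.

\begin{lemma}\label{lemma-factor}
For every $\sigma>0$ and every integer $M\geq1$, there is a polynomial map $G:\RR\to\CC^{7M+1}\sm\{0\}$ of degree at most $7M$ such that
\[
|\langle G(t),G(t')\rangle|\leq\tfrac12\|G(t)\|\,\|G(t')\|\qquad\text{whenever } |t|\leq\sigma \text{ and } |t-t'|\geq\sigma/M.
\]
\end{lemma}

\begin{lemma}\label{lemma-face}
Let $q,D\geq1$ and $N\geq q\cdot8^{q+2}D$, and let $\Phi$ be a polynomial map of degree at most $D$ with no zero on $\{0,1\}^N$. Then there is a $q$-dimensional face without rough edges, each of whose vertices lies on at most $8^{q+2}D$ rough edges of $\{0,1\}^N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{propo-key}]
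For each test $\tau=(\lambda,\sigma,M)$, take $G$ as in Lemma \ref{lemma-factor} and put $\Phi_\tau(y)=G(\lambda(y))$. Let
\[
\Phi(y)=\bigotimes_\tau\Phi_\tau(y),
\]
with $\Phi=1$ if there are no tests. This is a polynomial map of degree at most $D$ with no zero on $\{0,1\}^N$.

Suppose that $\{y,y'\}$ is failing, and write $u=\Phi(y)$ and $v=\Phi(y')$. Norms and inner products are multiplicative under tensor products, so
\[
\frac{|\langle u,v\rangle|}{\|u\|\,\|v\|}=\prod_\tau\frac{|\langle\Phi_\tau(y),\Phi_\tau(y')\rangle|}{\|\Phi_\tau(y)\|\,\|\Phi_\tau(y')\|}\leq\frac12.
\]
Indeed, all factors are at most $1$, and the factor of a test that the edge fails is at most $1/2$. It follows that
\[
\|u-v\|^2\geq\|u\|^2+\|v\|^2-\|u\|\,\|v\|\geq\tfrac34\max\big(\|u\|^2,\|v\|^2\big).
\]
Thus every failing edge is rough, and the face given by Lemma \ref{lemma-face} satisfies (i) and (ii).
\end{proof}

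\subsection{Proof of Lemma \ref{lemma-factor}}

\begin{proof}[Proof of Lemma \ref{lemma-factor}]
Let $L=7M$, and let the coordinates of $G(t)$ be
\[
(t+\ii\sigma)^u(t-\ii\sigma)^{L-u}\qquad\text{for } u=0,\dots,L.
\]
They are non-zero for all real $t$. Write $t+\ii\sigma=Re^{\ii\theta}$ and $t'+\ii\sigma=R'e^{\ii\theta'}$ with $R,R'>0$. Then the $u$-th coordinate of $G(t)$ is $R^Le^{\ii(2u-L)\theta}$.

Suppose that $|t|\leq\sigma$ and that $h=|t-t'|$ satisfies $\sigma\leq Mh$. Then $R^2\leq2\sigma^2$ and
\[
(R')^2\leq(\sigma+h)^2+\sigma^2\leq\big((M+1)^2+M^2\big)h^2\leq5M^2h^2.
\]
Therefore
\[
|\sin(\theta-\theta')|=\frac{\sigma h}{RR'}\geq\frac1{\sqrt{10}\,M}.
\]
Summing a geometric series, we obtain
\[
\frac{|\langle G(t),G(t')\rangle|}{\|G(t)\|\,\|G(t')\|}=\frac1{L+1}\left|\sum_{u=0}^Le^{2\ii u(\theta-\theta')}\right|\leq\frac1{(L+1)\,|\sin(\theta-\theta')|}\leq\frac{\sqrt{10}\,M}{7M+1}<\frac12.\qedhere
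\]
\end{proof}

\subsection{Proof of Lemma \ref{lemma-face}}

We start with the influence bound, including its short proof for completeness.

\begin{lemma}\label{lemma-influence}
Every polynomial map $\Phi$ of degree at most $D$ satisfies
\[
\sum_{y\in\{0,1\}^N}\sum_{i=1}^N\|\Phi(y)-\Phi(y^i)\|^2\leq4D\sum_{y\in\{0,1\}^N}\|\Phi(y)\|^2.
\]
\end{lemma}

\begin{proof}
For $S\su[N]$ let $\chi_S(y)=\prod_{i\in S}(1-2y_i)$. On $\{0,1\}^N$ we can write $\Phi=\sum_{|S|\leq D}v_S\chi_S$ with vectors $v_S$, and then $\Phi(y)-\Phi(y^i)=2\sum_{S\ni i}v_S\chi_S(y)$. The functions $\chi_S$ are orthogonal. So the left-hand side equals $2^N\cdot4\sum_S|S|\,\|v_S\|^2$, while the right-hand side equals $2^N\cdot4D\sum_S\|v_S\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma-face}]
Let $\pi$ be the probability distribution on $\{0,1\}^N$ with $\pi(y)$ proportional to $\|\Phi(y)\|^2$, and let $R(y)$ be the number of rough edges at $y$. By the definition of roughness,
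\[
R(y)\,\|\Phi(y)\|^2\leq4\sum_{i=1}^N\|\Phi(y)-\Phi(y^i)\|^2,
\]
so Lemma \ref{lemma-influence} gives $\EE_\pi R\leq16D$. Furthermore, the triangle inequality shows that
\begin{equation}\label{eq-ratio}
\pi(y)\leq4\pi(y')\qquad\text{whenever the edge } \{y,y'\} \text{ is not rough.}
\end{equation}

Choose $y$ according to $\pi$, and independently choose a uniformly random sequence $\mathbf{h}=(h_1,\dots,h_q)$ of distinct elements of $[N]$. Call a pair $(y,\mathbf h)$ \emph{bad} if $R(y)>8^{q+2}D$ or one of the $q$ edges $\{y,y^{h_t}\}$ is rough. By Markov's inequality and a union bound,
\begin{equation}\label{eq-bad}
\PP[(y,\mathbf h)\text{ is bad}]\leq\frac{16}{8^{q+2}}+\frac{16qD}{N}\leq\frac1{2\cdot8^q}.
\end{equation}

For $S\su[q]$, let $y_S$ be obtained from $y$ by changing the coordinates $h_t$ with $t\in S$. The vertices $y_S$ form a $q$-dimensional face, and this face has the required properties if none of the pairs $(y_S,\mathbf h)$ is bad.

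Let $\mathcal E_S$ be the event that $(y_S,\mathbf h)$ is bad and $\pi(y)\leq4^q\pi(y_S)$. If some pair $(y_S,\mathbf h)$ is bad, take such a set $S$ that is minimal under inclusion. Adding the elements of $S$ one at a time gives a path from $y$ to $y_S$ of length at most $q$, and by minimality none of its edges is rough. So $\mathcal E_S$ holds by (\ref{eq-ratio}). It therefore suffices to show that with positive probability none of the events $\mathcal E_S$ occurs.

For fixed $\mathbf h$ and $S$, the map $y\mapsto y_S$ is a bijection of $\{0,1\}^N$. Hence
\[
\PP[\mathcal E_S\mid\mathbf h]\leq\sum_{y:\ (y_S,\mathbf h)\text{ bad}}4^q\,\pi(y_S)=4^q\cdot\PP[(y,\mathbf h)\text{ is bad}\mid\mathbf h].
\]
Averaging over $\mathbf h$ and using (\ref{eq-bad}), we conclude that $\sum_S\PP[\mathcal E_S]\leq2^q\cdot4^q/(2\cdot8^q)=1/2$.
\end{proof}

\section{Concluding remarks}\label{sect-concluding}

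\subsection{Problem \ref{problem-main} for other weights}

The parameter $A$ in Theorem \ref{thm-1} may grow with $n$. For $4\leq A\leq n$, every affine function whose coefficients have at most $2^A$ scales is $A$-regular, because $n/r\geq A/2\geq 2$ for all $r\leq\lceil n/A\rceil$. Integers of absolute value at most $W$ have at most $\log_2W+2$ scales. So for $W\geq16$, a circuit for parity with such bottom weights and an arbitrary output gate needs $\Omega(n/(\log\log W)^2)$ gates. Theorem \ref{thm-SX} gives $n/(4W)$ in this setting.

The weights for which we do not obtain a linear bound are those spread thinly over many scales. An example is $a_r^*=2^{-Tr/n}$, where $T$ tends to infinity with $n$. Our proof then needs faces of unbounded dimension $d$, and for these some loss is unavoidable. Indeed, let $d\geq 2$ and take the hyperplanes $x_1+\dots+x_n=td+\frac12$ for integers $0\leq t\leq n/d$. On every $d$-dimensional face, one of them has no free direction. It would be interesting to know whether Theorem \ref{thm-2} holds for arbitrary affine functions, with the dimension of the face depending only on $q$. This would solve Problem \ref{problem-main} completely.

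\subsection{The slicing problem}

Claim \ref{claim-cost} works because several random directions are unlikely to all have large coefficients in the same function $\ell_j$. The price is that the free direction depends on $j$. An unsliced edge requires a single direction for all $j$. One can obtain it from Proposition \ref{propo-key} with $q=1$ by taking the test $(\ell_j,\sigma,2)$ for every scale $\sigma$ of every $\ell_j$, but this loses a factor equal to the average number of scales. In particular, we do not know whether $\Omega(n)$ hyperplanes are needed to slice all edges when each normal vector is a signed permutation of $(1,\frac12,\dots,\frac1n)$.

\begin{thebibliography}{99}

\bibitem{AF} N. Alon and Z. F\"uredi, Covering the cube by affine hyperplanes, \emph{European J. Combin.} 14 (1993), 79--83.

\bibitem{ABFR} J. Aspnes, R. Beigel, M. Furst and S. Rudich, The expressive power of voting polynomials, \emph{Combinatorica} 14 (1994), 135--148.

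\bibitem{Klein} O. Klein, Slicing all edges of an $n$-cube requires $n^{2/3}$ hyperplanes, \emph{Proc. 64th IEEE FOCS} (2023), 1931--1936.

\bibitem{MP} M. Minsky and S. Papert, \emph{Perceptrons}, MIT Press, 1969.

\bibitem{Newman} D. J. Newman, Rational approximation to $|x|$, \emph{Michigan Math. J.} 11 (1964), 11--14.

\bibitem{NS} N. Nisan and M. Szegedy, On the degree of Boolean functions as real polynomials, \emph{Comput. Complexity} 4 (1994), 301--313.

\bibitem{ONeil} P. E. O'Neil, Hyperplane cuts of an $n$-cube, \emph{Discrete Math.} 1 (1971), 193--195.

\bibitem{PS} R. Paturi and M. E. Saks, Approximating threshold circuits by rational functions, \emph{Inform. and Comput.} 112 (1994), 257--272.

\bibitem{Saks} M. E. Saks, Slicing the hypercube, in \emph{Surveys in Combinatorics, 1993}, Cambridge University Press, 1993, 211--256.

\bibitem{SW} L. Sauermann and Y. Wigderson, Polynomials that vanish to high order on most of the hypercube, \emph{J. London Math. Soc.} 106 (2022), 2379--2402.

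\bibitem{SX1} L. Sauermann and Z. Xu, Nondegenerate hyperplane covers of the hypercube, \emph{Electron. J. Combin.} 33 (2026), Paper 2.6.

\bibitem{SX2} L. Sauermann and Z. Xu, Improved lower bound for hypercube edge slicing, arXiv:2510.16592.

\bibitem{SRK} K.-Y. Siu, V. P. Roychowdhury and T. Kailath, Rational approximation techniques for analysis of neural networks, \emph{IEEE Trans. Inform. Theory} 40 (1994), 455--466.

\bibitem{WZ} Y. Wang and Z. Zhang, Hypercube edge slicing: an $n^{1-o(1)}$ lower bound, arXiv:2612.20555.

\bibitem{Xie} X. Xie, Slicing the hypercube requires $n^{1-o(1)}$ hyperplanes, arXiv:2612.14138.

\bibitem{YY} G. Yehuda and A. Yehudayoff, Slicing the hypercube is not easy, arXiv:2102.05536.

\end{thebibliography}

\end{document}
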